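\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\SL}{{\mathbf{SL}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
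\newcommand{\fv}{{\mathfrak v}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sbar}{\overline{S}}

\title[Limits of homogeneous measures]{Limits of homogeneous measures and parabolic subgroups of least covolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a weak limit of homogeneous probability measures on the maximal Satake compactification of an arithmetic locally symmetric space is a homogeneous measure on a single boundary component. Daw, Gorodnik and Ullmo conjectured this, proved it for $\SL_3$ and in other cases, and later proved it in general with Li. Their algorithm, and the inequality for root systems on which it depends, are replaced here by one extremal choice: among the parabolic subgroups containing the acting group, we take one whose unipotent radical has least covolume.
\end{abstract}

\maketitle

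\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $\bG$ be a connected semisimple $\QQ$-group, $K$ a maximal compact subgroup of $G:=\bG(\RR)^+$, and $\Gamma\subset\bG(\QQ)\cap G$ an arithmetic subgroup. A subgroup $\bH$ of type $\cH$ (see Section \ref{typeH}) and an element $g\in G$ determine a probability measure $\mu_{\bH,g}$ on $S:=\Gamma\backslash G/K$, carried by the image of $\bH(\RR)^+g$. Measures of this kind are called {\it homogeneous}.

Using Ratner's measure classification \cite{Ratner}, Mozes and Shah \cite{MS} showed that a limit of homogeneous measures is homogeneous unless all of the mass escapes. Dani and Margulis \cite{DM} had shown that escape is always due to a rational parabolic subgroup. To see where the mass goes, Daw, Gorodnik and Ullmo \cite{DGU} placed $S$ in its maximal Satake compactification $\Sbar$. This is a finite union of locally symmetric spaces, its boundary components (we count $S$ among them), and each has its own homogeneous measures. They conjectured the following.

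\begin{teo}\label{intro}
Every weak limit on $\Sbar$ of homogeneous probability measures on $S$ is a homogeneous probability measure on one boundary component.
\end{teo}

In \cite{DGU}, this is proved for $\SL_3(\ZZ)$, for $\SL_2(\ZZ)^r$, in $\QQ$-rank at most one, and for three special families of sequences. The general case is the main result of \cite{DGUL}. There the boundary component is located by an algorithm that combines two convergence criteria from \cite{DGU} with an inequality between simple roots and dual weights, proved in an appendix by Li. Zhang \cite{Zhang} built on that argument to treat translates of a fixed subgroup that need not be of type $\cH$.

\subsection{Overview of the proof}
We prove Theorem \ref{intro} for all $\bG$ and $\Gamma$, in the precise form of Theorem \ref{main}. The dynamical inputs are the theorems of Dani--Margulis and Mozes--Shah, which also underlie \cite{DGU} and \cite{DGUL}. Each is applied once, and no result of \cite{DGU} or \cite{DGUL} is assumed.

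The difficulty is to attach to $(\bH,g)$ a parabolic subgroup $\bP\supseteq\bH$ satisfying two competing requirements. It must be small enough that the orbit meets a fixed compact set in the semisimple quotient of $\bP$. It must also be large enough that its simple roots are bounded below at $g$. If one descends through parabolic subgroups in order to achieve the first, then each step may destroy the second; see \cite[Section 8]{DGU}.

We do not descend. Let $d_\bP(g)$ be the covolume of the lattice of integral points in the Lie algebra of the unipotent radical of $\bP$, measured in the norm attached to $g$. We {\it minimise $d_\bP(g)$ over all parabolic subgroups containing $\bH$}, of all dimensions at once, with $\bG$ included. Comparing the minimiser with smaller parabolic subgroups gives exactly the hypothesis of the Dani--Margulis theorem in its semisimple quotient. Comparing it with those immediately above it bounds the simple roots, one at a time.

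Sections \ref{prelim} and \ref{formulate} fix the notation and state the theorem. Section \ref{least} contains the argument just described, and Section \ref{limit} passes to the limit. Section \ref{sl3} illustrates the choice for $\SL_3$.

The extremal choice is borrowed from the theory of stability. It is an arithmetic version, relative to $\bH$, of Behrend's description \cite{Behrend} of the Harder--Narasimhan reduction by a parabolic subgroup of maximal degree. Stability was brought into reduction theory by Stuhler \cite{Stuhler} and Grayson \cite{Grayson}, and de Saxc\'e \cite{deSaxce} has used Harder--Narasimhan filtrations to study non-divergence in the space of lattices. Normalising by primitive integral vectors, as we do, occurs in \cite{Zhang}. The limiting argument that ends the proof of Proposition \ref{subseq} is that of \cite[Theorem 5.1]{DGU}. Our contribution is the observation that the minimiser meets both requirements above.

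\section{Preliminaries}\label{prelim}

\subsection{Algebraic and arithmetic groups}\label{arith}
Algebraic groups and their subgroups are linear and defined over $\QQ$ unless we say otherwise. For such a group $\bH$, we write $H:=\bH(\RR)^+$, and $\fh$ is the Lie algebra of $H$ with its rational structure. The radical and the unipotent radical are $\bR_\bH$ and $\bN_\bH$. The data $\bG$, $K$, $\Gamma$ are fixed as in the introduction, and $\Gamma_H:=\Gamma\cap H$ for $\bH\subseteq\bG$.

We use the following classical facts (see \cite{Borel} and \cite[Theorem 1.13]{Rag}). Surjective morphisms send arithmetic groups to arithmetic groups. If $\bH\subseteq\bG$ is connected and has no rational characters, then $\Gamma_H$ is a lattice in $H$, cocompact when $\bH$ is solvable, and $\Gamma_H\backslash H\to\Gamma\backslash G$ is a closed embedding. The parabolic subgroups of $\bG$, which include $\bG$, fall into finitely many $\Gamma$-conjugacy classes. We fix a set $\cE$ of representatives.

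\subsection{Parabolic subgroups}\label{parabolic}
A reference for this section is \cite[III.1]{BJ}. Let $\bP$ be a parabolic subgroup of $\bG$. It is the normaliser of the Lie algebra $\fn_\bP$ of $\bN_\bP$. Let $\bP^1$ be the identity component of the common kernel of the rational characters of $\bP$. Neither $\bP^1$ nor its radical has rational characters, and $\bP^1$ contains every connected subgroup of $\bP$ that has none. The rational Langlands decomposition relative to $K$ gives
\[
P=P^1A_\bP,\qquad G=P^1A_\bP K,\qquad A_\bP\subseteq R_\bP .
\]
The set $\Delta_\bP$ of simple roots identifies $A_\bP$ with $(\RR_{>0})^{\Delta_\bP}$. Every weight of $A_\bP$ on $\fn_\bP$ is a non-empty product of simple roots, with repetitions allowed.

To each $I\subseteq\Delta_\bP$ corresponds a parabolic subgroup $\bP_I\supseteq\bP$, with
\[
A_{\bP_I}=\{a\in A_\bP:\alpha(a)=1\text{ for all }\alpha\in I\}.
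\]
Its simple roots are the restrictions of those in $\Delta_\bP\setminus I$. The weights of $A_\bP$ on $\fn_\bP/\fn_{\bP_I}$ are the weights on $\fn_\bP$ that involve only roots in $I$.

\subsection{Groups of type $\cH$}\label{typeH}
A connected group $\bH$ is {\it of type $\cH$} if $\bR_\bH$ is unipotent and every $\QQ$-simple factor of $\bH/\bR_\bH$ has a non-compact group of real points. Such a group has no rational characters. The next lemma is standard; compare \cite[Section 4.2]{CU1}. One-parameter subgroups are allowed to be trivial.

\begin{lem}\label{generic}
If $\bH\subseteq\bG$ is of type $\cH$, there is a unipotent one-parameter subgroup $U\subseteq H$ such that every algebraic subgroup of $\bG$ containing $U$ contains $\bH$.
\end{lem}

\begin{proof}
Let $\fv\subseteq\fh$ be the Lie algebra of the unipotent radical of a minimal parabolic $\RR$-subgroup of $\bH$. It contains the radical of $\fh$, and its image in the quotient meets each $\QQ$-simple factor non-trivially. So it lies in no proper rational ideal.

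If $W\subsetneq\fh$ is a rational subspace, then $\bigcap_{h\in H}\Ad(h)W$ is a proper ideal. It is rational, because $H$ and $\bH(\QQ)$ are both Zariski dense in $\bH$. Hence the analytic condition $\Ad(h)Y\in W$ fails for some, and therefore for almost all, $(h,Y)\in H\times\fv$. There are countably many $W$, so some $Z=\Ad(h)Y$ lies in none of them. Take $U:=\exp(\RR Z)$.
\end{proof}

\subsection{Measures on homogeneous spaces}
For $\bH\subseteq\bG$ of type $\cH$, let $\nu_\bH$ be the $H$-invariant probability measure on $\Gamma_H\backslash H$, which we also regard as a measure on $\Gamma\backslash G$. Convergence of measures is weak convergence, tested on bounded continuous functions.

\begin{teo}[Mozes--Shah \cite{MS}]\label{mozesshah}
Every sequence $(\bH_n)$ of subgroups of $\bG$ of type $\cH$ has a subsequence along which $\nu_{\bH_n}\to\nu_\bH$ and $\bH_n\subseteq\bH$, for some subgroup $\bH$ of type $\cH$.
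\end{teo}

For this formulation, see \cite[Proposition 2.5]{CU1}, together with \cite[Lemmes 3.1 and 3.2]{CU2} for the passage between ergodic measures and groups of type $\cH$. (Compact $\QQ$-factors of $\bG$, excluded in \cite{CU1}, play no role, since groups of type $\cH$ project trivially to them.) All of the orbits in this statement pass through the identity coset, so it says nothing about escape of mass.

\section{Formulating the theorem}\label{formulate}

\subsection{The maximal Satake compactification}
For a parabolic subgroup $\bP$, let $X_P$ be the symmetric space of the semisimple group $\bL:=\bP/\bR_\bP$, with the base point $x_P$ determined by $K$. Thus $P$ acts transitively on $X_P$ through $L$, and the stabilisers in $L$ are compact. In particular, $X_G=G/K$. The maximal Satake compactification is the compact metrisable space
\[
\Sbar=\overline{\Gamma\backslash X}^S_{\max}:=\Gamma\Big\backslash\coprod_\bP X_P
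\]
constructed in \cite[III.11]{BJ}. We need two properties, which come directly from the definitions of the action and of the topology on $\coprod X_P$.

\begin{itemize}
\item[(S1)] The inclusion of each $X_P$ is continuous. An element $\gamma\in\Gamma$ maps $X_P$ to $X_{\gamma P\gamma^{-1}}$, with $\gamma(px)=(\gamma p\gamma^{-1})(\gamma x)$ for $p\in P$ and $x\in X_P$. The actions of $\Gamma$ and $P$ agree on $\Gamma_P$.
\item[(S2)] If $p_n\to p$ in $P$, and $a_n\in A_\bP$ satisfies $\alpha(a_n)\to\infty$ for all $\alpha\in\Delta_\bP$, then $p_na_nx_G\to px_P$.
\end{itemize}

\subsection{Main theorem}
Let $\bH\subseteq\bP$ be of type $\cH$ and let $g\in P$. The {\it homogeneous measure} $\mu_{\bP,\bH,g}$ is the image of $\nu_\bH$ under
\[
\Gamma_H\backslash H\to\Sbar,\qquad\Gamma_Hh\mapsto\Gamma hgx_P .
\]
We put $\mu_{\bH,g}:=\mu_{\bG,\bH,g}$. Clearly,
\begin{equation}\label{move}
\mu_{\bH,g}=\mu_{\gamma\bH\gamma^{-1},\,\gamma hgk}\qquad(\gamma\in\Gamma,\ h\in H,\ k\in K).
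\end{equation}

Call the triple $(\bP,\bH,g)$ {\it saturated} if $\bN_\bP\subseteq\bH$. Every homogeneous measure comes from a saturated triple. Indeed, $\bF:=\bH\bN_\bP$ is of type $\cH$, and the maps defining $\mu_{\bP,\bH,g}$ and $\mu_{\bP,\bF,g}$ both factor through $\Gamma_FN_\bP\backslash F$. This is a homogeneous space of $H$, so it has only one $H$-invariant probability measure, and the two measures coincide.

\begin{teo}\label{main}
For $n\in\NN$, let $\bH_n\subseteq\bG$ be of type $\cH$ and let $g_n\in G$. Suppose that $\mu_{\bH_n,g_n}\to\mu$ on $\Sbar$. Then $\mu=\mu_{\bP,\bH,g}$ for some saturated triple $(\bP,\bH,g)$. For any such triple, there are $\gamma_n\in\Gamma$ such that $\gamma_n\bH_n\gamma_n^{-1}\subseteq\bH$ for all large $n$.
\end{teo}

\begin{rem}
This is \cite[Conjecture 3.1]{DGU}, with two necessary normalisations made explicit. By (\ref{move}), each $\bH_n$ can be conjugated by an arbitrary element of $\Gamma$ without changing the sequence of measures, so the $\gamma_n$ cannot be omitted. Nor can saturation: closed horocycles moving into the cusp of the modular curve converge to a Dirac mass, which is also represented by the trivial group.
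\end{rem}

\section{The parabolic subgroup of least covolume}\label{least}

\subsection{The functions $d_\bP$}
Fix a $\Gamma$-stable lattice $\fg_\ZZ$ of rational vectors in $\fg$ and a $K$-invariant Euclidean norm on $\fg$. For a parabolic subgroup $\bP$, let $v_\bP\in\bigwedge\fg_\ZZ$ be the exterior product of a basis of $\fn_\bP\cap\fg_\ZZ$, which is well defined up to sign. Put
\[
d_\bP(g):=\|g^{-1}v_\bP\|=\operatorname{covol}\big(\Ad(g^{-1})(\fn_\bP\cap\fg_\ZZ)\big),
\]
where the covolume of a discrete subgroup is taken in its real span. In particular, $d_\bG=1$. We have
\begin{equation}\label{equiv}
d_{\gamma\bP\gamma^{-1}}(\gamma gk)=d_\bP(g)\qquad(\gamma\in\Gamma,\ k\in K).
\end{equation}
The group $P$ multiplies $v_\bP$ by its determinant on $\fn_\bP$. This is a rational character, so $P^1$ fixes $v_\bP$.

The same definition gives functions $d_\bQ$ on $L$, for any semisimple group $\bL$ with an arithmetic subgroup $\Lambda\subset L$, a $\Lambda$-stable lattice of rational vectors in $\fl$, and any Euclidean norm on $\fl$.

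\begin{teo}[Dani--Margulis {\cite[Theorem 2]{DM}}]\label{danimargulis}
Given these data, there is a compact set $C\subseteq L$ with the following property. Let $U\subseteq L$ be a unipotent one-parameter subgroup and let $l\in L$. If $d_\bQ(l)\geq1$ for every parabolic subgroup $\bQ$ of $\bL$ containing $U$, then $Ul$ meets $\Lambda C$.
\end{teo}

Let us match this with the original wording. For each $\theta>0$, \cite{DM} provides a compact set that the trajectory must visit unless $U\subseteq\lambda\bP_i\lambda^{-1}$ and $\|l^{-1}\lambda v_{\bP_i}\|<\theta$ for some standard maximal parabolic subgroup $\bP_i$ and some $\lambda\in\Lambda\Sigma$. Here $\Sigma\subset\bL(\QQ)$ is a fixed finite set, and the choice of norm affects only $\theta$. We have $\lambda v_{\bP_i}=c\,v_{\lambda\bP_i\lambda^{-1}}$ with $c$ in a finite subset of $\QQ^\times$, so it suffices to take $\theta$ small. (When $U$ is trivial or $\bL$ is anisotropic, the statement is the compactness criterion of classical reduction theory.)

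\subsection{Passing to the semisimple quotient}\label{quotient}
Fix $\bP\in\cE$. Let $\pi:\bP\to\bL:=\bP/\bR_\bP$ be the projection and let $\Lambda:=\pi(\Gamma_{P^1})$. The space $\fp/\fn_\bP$ carries the quotient norm and the image of the lattice $\fp\cap\fg_\ZZ$. We identify $\fl$ with the derived algebra of $\fp/\fn_\bP$, and restrict the norm and the lattice to it.

The preimage under $\pi$ of a parabolic subgroup of $\bL$ is a parabolic subgroup $\bQ\subseteq\bP$ of $\bG$, and $\fn_{\pi(\bQ)}=\fn_\bQ/\fn_\bP$, compatibly with the lattices. The covolume of a lattice is the product of the covolumes of a primitive sublattice and of the quotient. Since $P$ normalises $\fn_\bP$, this gives
\begin{equation}\label{product}
d_\bQ(g)=d_\bP(g)\,d_{\pi(\bQ)}(\pi(g))\qquad(g\in P).
\end{equation}

Let $C\subseteq L$ be given by Theorem \ref{danimargulis}. The kernel of the surjection $P^1\to L$ contains $R_{\bP^1}$ with finite index, so $\Gamma$ meets it in a cocompact subgroup, by Section \ref{arith}. We may therefore fix a compact set $\Omega_\bP\subseteq P^1$ such that
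\begin{equation}\label{omega}
P^1\cap\pi^{-1}(\Lambda C)\subseteq\Gamma_{P^1}\Omega_\bP .
\end{equation}

\subsection{Reduction of orbits}
Put $A_{\bP,t}:=\{a\in A_\bP:\alpha(a)\geq t\text{ for all }\alpha\in\Delta_\bP\}$. We show that every orbit can be moved into a position where it meets a fixed Siegel set of a parabolic subgroup that contains the acting group.

\begin{teo}\label{reduction}
There exists $t>0$ such that, for every $\bH\subseteq\bG$ of type $\cH$ and every $g\in G$, there are $\bP\in\cE$, $\gamma\in\Gamma$ and $h\in H$ with
\[
\gamma\bH\gamma^{-1}\subseteq\bP\qquad\text{and}\qquad\gamma hg\in\Omega_\bP A_{\bP,t}K .
\]
\end{teo}

\begin{proof}
The vector $v_\bP$ determines $\bP$ and lies in the lattice $\bigwedge\fg_\ZZ$. Hence only finitely many $\bP$ satisfy $d_\bP(g)\leq1=d_\bG(g)$, and we can choose a parabolic subgroup $\bP\supseteq\bH$ such that
\begin{equation}\label{min}
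d_\bP(g)\leq d_\bQ(g)\qquad\text{for every parabolic subgroup }\bQ\supseteq\bH .
\end{equation}
The conclusion is unaffected if we replace $(\bH,g)$ by $(\gamma\bH\gamma^{-1},\gamma gk)$ with $\gamma\in\Gamma$ and $k\in K$. So, by (\ref{equiv}), we may assume that $\bP\in\cE$ and that $g=pa$, with $p\in P^1$ and $a\in A_\bP$.

\smallskip
{\it Larger parabolic subgroups.} Let $\alpha\in\Delta_\bP$ and $\bQ:=\bP_{\{\alpha\}}$. The weights of $A_\bP$ on the non-zero space $\fn_\bP/\fn_\bQ$ are positive powers of $\alpha$, so its determinant there is $\alpha^m$ for some integer $m\geq1$. As $p\in P^1\subseteq Q^1$ fixes both $v_\bP$ and $v_\bQ$, (\ref{min}) gives
\[
1\leq\frac{d_\bQ(g)}{d_\bP(g)}=\frac{\|a^{-1}v_\bQ\|}{\|a^{-1}v_\bP\|}=\alpha(a)^m\,\frac{\|v_\bQ\|}{\|v_\bP\|}.
\]
There are finitely many pairs $(\bP,\alpha)$ with $\bP\in\cE$. Hence $a\in A_{\bP,t}$, for some $t>0$ independent of $\bH$ and $g$.

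\smallskip
{\it Smaller parabolic subgroups.} Let $U\subseteq H$ be given by Lemma \ref{generic}, and use the notation of Section \ref{quotient}. If a parabolic subgroup of $\bL$ contains $\pi(U)$, then its preimage $\bQ$ contains $U$, and hence $\bH$. Since $\pi(p)=\pi(g)$, (\ref{product}) and (\ref{min}) give
\[
d_{\pi(\bQ)}(\pi(p))=\frac{d_\bQ(g)}{d_\bP(g)}\geq1 .
\]
By Theorem \ref{danimargulis}, there is $h\in U$ with $\pi(hp)\in\Lambda C$. As $hp\in P^1$, (\ref{omega}) provides $\gamma\in\Gamma_{P^1}$ with $\gamma hp\in\Omega_\bP$. Then $\gamma\bH\gamma^{-1}\subseteq\bP$ and $\gamma hg\in\Omega_\bP\,a$, as required.
\end{proof}

\section{Convergence in $\Sbar$}\label{limit}

\subsection{Convergence along a subsequence}
The following proposition already implies Theorem \ref{intro}.

\begin{prop}\label{subseq}
Let $\bH_n\subseteq\bG$ be of type $\cH$ and let $g_n\in G$. Along a subsequence, $\mu_{\bH_n,g_n}$ converges to a homogeneous measure $\mu_{\bQ,\bH,q}$, and each $\bH_n$ has a $\Gamma$-conjugate contained in $\bH$.
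\end{prop}

\begin{proof}
We pass to subsequences freely. By Theorem \ref{reduction} and (\ref{move}), we may assume that, for a single $\bP\in\cE$,
\[
\bH_n\subseteq\bP,\qquad g_n=p_na_n,\qquad p_n\in\Omega_\bP,\qquad a_n\in A_{\bP,t}.
\]
We may also assume that $p_n$ converges and that $\alpha(a_n)$ converges in $[t,\infty]$ for each $\alpha\in\Delta_\bP$. Let $I$ be the set of $\alpha$ for which the limit is finite, and put $\bQ:=\bP_I$. Define $b_n\in A_\bQ$ by $\alpha(b_n)=\alpha(a_n)$ for $\alpha\notin I$. As $t>0$, the sequence $a_nb_n^{-1}$ converges in $A_\bP$. Thus
\[
g_n=q_nb_n,\qquad q_n\to q\in Q,\qquad\alpha(b_n)\to\infty\ \text{ for all }\alpha\in\Delta_\bQ .
\]

By Theorem \ref{mozesshah}, we may assume that $\nu_{\bH_n}\to\nu_\bH$, with $\bH$ of type $\cH$ containing every $\bH_n$. The closed set $Y:=\Gamma\backslash\Gamma Q^1\cong\Gamma_{Q^1}\backslash Q^1$ carries every $\nu_{\bH_n}$. It therefore carries $\nu_\bH$, and the convergence holds on $Y$. In particular, $H\subseteq\Gamma Q^1$. So the closed subgroup $H\cap Q^1$ has countable index in the connected group $H$, whence $\bH\subseteq\bQ^1$.

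Given a continuous function $f$ on $\Sbar$, define uniformly bounded continuous functions on $Y$ by
\[
f_n(\Gamma y):=f(\Gamma yq_nb_nx_G),\qquad f_\infty(\Gamma y):=f(\Gamma yqx_Q)\qquad(y\in Q^1).
\]
By (S2), $f_n(\Gamma y_n)\to f_\infty(\Gamma y)$ whenever $y_n\to y$. That is, $f_n\to f_\infty$ uniformly on compact sets. The convergent sequence $(\nu_{\bH_n})$ is tight, so
\[
\int f\,d\mu_{\bH_n,g_n}=\int_Yf_n\,d\nu_{\bH_n}\longrightarrow\int_Yf_\infty\,d\nu_\bH=\int f\,d\mu_{\bQ,\bH,q}.\qedhere
\]
\end{proof}

\subsection{The full sequence}
To obtain the inclusion in Theorem \ref{main} for all large $n$, and for every saturated triple, we check that a homogeneous measure determines its group.

\begin{lem}\label{unique}
If $\mu_{\bP',\bH',g'}=\mu_{\bP,\bH,g}$ and $\bN_\bP\subseteq\bH$, then $\bH$ contains a $\Gamma$-conjugate of $\bH'$.
\end{lem}

\begin{proof}
Put $x:=gx_P$ and $x':=g'x_{P'}$. For almost every $h'\in H'$, we have $h'x'\in\Gamma Hx$. So there is one $\gamma\in\Gamma$ such that $\gamma h'x'\in Hx$ for a set of $h'$ of positive Haar measure. By (S1), $\gamma\bP'\gamma^{-1}=\bP$. After conjugating, we may assume that $\gamma=1$ and $\bP'=\bP$.

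Let $\pi:\bP\to\bL:=\bP/\bR_\bP$ be the projection and write $x'=lx$ with $l\in L$. As $\pi(\bH)$ has no rational characters, Chevalley's theorem makes it the stabiliser of a vector $v$ in a rational representation of $\bL$. Choose a Euclidean norm invariant under the compact stabiliser of $x$ in $L$. Then
\[
\|l^{-1}\pi(h')^{-1}v\|^2=\|v\|^2
\]
whenever $h'x'\in Hx$, and hence, by analyticity, for all $h'\in H'$.

Let $U\subseteq H'$ be given by Lemma \ref{generic}. The orbit $\pi(U)v$ is a bounded polynomial curve, so it is a point. Hence $U\subseteq\bH\bR_\bP$. Since $\bR_\bP/\bN_\bP$ is a central torus in $\bP/\bN_\bP$ and $\bN_\bP\subseteq\bH$, the quotient $\bH\bR_\bP/\bH$ is a torus. So $U\subseteq\bH$, and therefore $\bH'\subseteq\bH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{subseq}, $\mu$ is homogeneous. Let $(\bP,\bH,g)$ be any saturated triple representing it. Suppose that infinitely many $\bH_n$ have no $\Gamma$-conjugate in $\bH$. Applying Proposition \ref{subseq} to these terms, we get $\mu=\mu_{\bP',\bH',g'}$, where $\bH'$ contains a $\Gamma$-conjugate of one of them. This contradicts Lemma \ref{unique}.
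\end{proof}

We also recover the compactness statement of \cite[Theorem 1.1]{DGUL}.

\begin{cor}
The set of all homogeneous measures $\mu_{\bP,\bH,g}$ on $\Sbar$ is compact.
\end{cor}

\begin{proof}
By (S2) and dominated convergence, $\mu_{\bH,ga_n}\to\mu_{\bP,\bH,g}$ if $a_n\in A_\bP$ and $\alpha(a_n)\to\infty$ for all $\alpha\in\Delta_\bP$. Together with Theorem \ref{main}, this identifies the set with the closure of $\{\mu_{\bH,g}\}$ in the compact metrisable space of probability measures on $\Sbar$.
\end{proof}

\section{The case of $\SL_3$}\label{sl3}

Theorem \ref{main} contains \cite[Theorem 8.1]{DGU}, where $\bG=\SL_3$, $K={\rm SO}(3)$ and $\Gamma=\SL_3(\ZZ)$. We indicate what the choice (\ref{min}) amounts to there. Take $\fg_\ZZ=\mathfrak{sl}_3(\ZZ)$ with the Hilbert--Schmidt norm. For a rational subspace $V_i\subset\RR^3$ of dimension $i$, let $c_i$ be the covolume of $g^{-1}(V_i\cap\ZZ^3)$. The competitors are $\bG$ and the stabilisers of the $\bH$-stable rational lines $V_1$, planes $V_2$ and flags $V_1\subset V_2$. The corresponding values of $d_\bP(g)$ are
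\[
1,\qquad c_1^3,\qquad c_2^3,\qquad c_1^2c_2^2 .
\]

For the standard flag, the two simple roots take the values $c_2/c_1^2$ and $c_1/c_2^2$ at $g$. If this flag is a minimiser, comparison with its plane and with its line says precisely that both values are at least $1$.

If a line $V_1$ is a minimiser, then $c_1\leq1$, and $c_2c_1^{-1/2}\geq1$ for every $\bH$-stable rational plane $V_2\supset V_1$. The number $c_2c_1^{-1/2}$ is the length of the primitive vector determined by $V_2$ in the rank two lattice $g^{-1}\ZZ^3/g^{-1}(V_1\cap\ZZ^3)$, rescaled to covolume $1$. So this is the Dani--Margulis condition on the modular curve attached to $V_1$. The case of a plane is dual, and if $\bG$ is a minimiser, then the orbit meets a fixed compact subset of $S$.

\end{document}
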